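\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{geometry}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PhiC}{\Phi_{\mathbb{C}}}

\begin{document}

\title{Surfaces containing two circles through each point:\\
a short proof without quaternionic factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that an analytic surface in $\RR^3$ carrying two
transversal families of circular arcs is M\"obius equivalent to a part of a
sum of two circles, a quaternionic product of two circles, or a Darboux
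cyclide. It rests on a count of cubic forms and on linear algebra in $\CC^5$.

\smallskip
\noindent{\bf Keywords}: circle, M\"obius geometry, Darboux cyclide,
translational surface, isotropic subspace

\noindent{\bf 2020 MSC}: 51B10, 14J26
\end{abstract}

We reprove the classification of surfaces in $\RR^3$ with two circular arcs
through every point, a question going back to Darboux. The answer was announced
by Pakharev and Skopenkov \cite{PS} and proved in full by Skopenkov and
Krasauskas \cite{SK}. A second proof, with refinements not considered here, was
recently given by Frischauf, Lubbes and Schr\"ocker \cite{FLS}.

\begin{mainthm}\label{main}
Let $\Phi\subset\RR^3$ be an analytic surface. Suppose that every point of
$\Phi$ lies on two transversal circular arcs which are contained in $\Phi$ and
depend analytically on the point. Then a composition of inversions takes $\Phi$
into one of the following sets:
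\begin{itemize}
\item[(E)] $\{\,p+q:p\in\alpha,\ q\in\beta\,\}$ for some circles
$\alpha,\beta\subset\RR^3$;
\item[(C)] the stereographic image of $\{\,p\cdot q:p\in\alpha,\ q\in\beta\,\}$
for some circles $\alpha,\beta$ in the sphere $S^3$ of unit quaternions;
\item[(D)] the stereographic image of the intersection of $S^3$ with a
different $3$-dimensional quadric.
\end{itemize}
\end{mainthm}

As in \cite{SK}, an \emph{analytic surface} is the image of an injective real
analytic immersion of a connected open subset of $\RR^2$, and each of the two
arcs is an analytic function on that subset.

Both earlier proofs build on Schicho's theory of surfaces with two families of
conics \cite{Sch} and on factorization of quaternionic polynomials in two
variables. In \cite{SK} the problem is solved in $S^4$ and the surfaces in
$\RR^3$ are extracted afterwards; cospherical circles and surfaces with
infinitely many circles through a point need separate treatment. In \cite{FLS}
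the classification results of Schicho and Lubbes \cite{Sch,L} reduce the
theorem to surfaces of degree $8$ parametrized without base points. The proof
below uses none of these results.

Here is the plan. Counting cubic forms shows that, outside case (D), the two
families of circles intersect like the coordinate lines of a plane
(Lemma~\ref{l-meet}). This gives a parametrization $A(v)+uB(v)+u^2C(v)$ by
quadratic vector polynomials $A,B,C$ (Lemma~\ref{l-param}). The key object is
the fraction $A\wedge B\wedge C/\langle B,B\rangle$. If it is a polynomial, then
the planes of the circles sweep out a quadric, which is case (D) again.
Otherwise a pole of it gives a complex line on the surface
(Lemma~\ref{l-line}). Such a line has two normal forms, and in these one reads
off (C) and (E) respectively.

Several ideas are borrowed. The biquadratic parametrization is due to Schicho
\cite{Sch}, and its version for circles, like the content of
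Lemma~\ref{l-chart}, is in \cite{SK}. Complex lines on the surface are used to
tell (C) from (E) in \cite{FLS}, which is the work closest to our last step;
there four lines are used, and here one suffices. Interpolation through
intersecting curves is a classical device. So is the hypersurface swept out by
the planes of a family of conics; see \cite{BR}, and \cite{PSS} for cyclides.
The simplification comes from the proofs of Lemmas~\ref{l-meet}
and~\ref{l-line}.

Let us fix the notation. Put
$\langle x,y\rangle=x_1y_1+\dots+x_4y_4-x_5y_5$ for $x,y\in\CC^5$, and let
$Q\subset\CP^4$ be the quadric $\langle x,x\rangle=0$. Its real points form
$S^3$: a real point $x$ is the unit quaternion $(x_1+x_2i+x_3j+x_4k)/x_5$, with
stereographic image $(x_1,x_2,x_3)/(x_5-x_4)$. Real linear maps preserving the
form are called \emph{Lorentz transformations}; they act on
$\RR^3\cup\{\infty\}$ by compositions of inversions. A subspace is
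\emph{isotropic} if the form vanishes on it identically. Isotropic subspaces
have dimension at most $2$ in $\CC^5$ and at most $1$ in $\RR^5$. A
\emph{conic} is a smooth plane section of $Q$. Conics form a Zariski open subset
of a Grassmannian, and we identify each circle with the conic containing it. A
form of degree $d$ with $2d+1$ zeros on a conic vanishes on the whole conic.

We use three textbook facts on complex varieties. First, projections of
constructible sets are constructible. Second, an injective dominant morphism of
irreducible varieties is birational. The third is Klein's theorem
\cite[Exercise~II.6.5]{H}: \emph{the ideal of an irreducible surface in $Q$ is
generated by one form in the ring}
$R=\CC[x_1,\dots,x_5]/(\langle x,x\rangle)$. (Indeed, $w=x_5-x_4$ is prime in
$R$ and $R[w^{-1}]=\CC[x_1,x_2,x_3,w^{\pm1}]$. So $R$ is factorial by Nagata's
criterion, and its prime ideals of height $1$ are principal.)

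Regard $\Phi$ as a surface in $S^3$. Suppose that a complex quadratic form not
proportional to $\langle x,x\rangle$ vanishes on $\Phi$. Then its real or
imaginary part has the same property, and (D) holds; adding a large multiple of
$\langle x,x\rangle$ even makes the second quadric an ellipsoid. So we assume
from now on, in all the lemmas, that
\begin{equation}\label{star}
\text{$Q$ is the only hypersurface of degree at most $2$ in $\CP^4$
containing $\Phi$.}\tag{$*$}
\end{equation}

\begin{lem}\label{l-chart}
There is an analytic chart $\varphi\colon I\times J\to\Phi$, where $I,J$ are
intervals, whose curves $u=\mathrm{const}$ and $v=\mathrm{const}$ are arcs of
circles $\alpha_u$ and $\beta_v$. All nonempty open pieces of $\Phi$ have the
same Zariski closure $\PhiC\subset Q$, which is an irreducible surface.
\end{lem}

\begin{proof}
Let $D\subset\Phi$ be a small coordinate disc around a point $P_0$. For
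$P\in D$ let $s\mapsto\gamma(P,s)$ and $s\mapsto\delta(P,s)$ parametrize the two
given circles by arc length, starting at $P$. The analytic map
$\gamma\colon D\times\RR\to S^3$ sends a nonempty open set into $\Phi$, which
has zero volume. Hence its Jacobian vanishes identically. Since
$\gamma(P,0)=P$, the rank of $\gamma$ is $2$ near $(P_0,0)$, and by the constant
rank theorem $\gamma$ maps a neighborhood of $(P_0,0)$ into $D$. The same holds
for $\delta$. By transversality, $(u,s)\mapsto\gamma(\delta(P_0,u),s)$ and
$(v,s)\mapsto\delta(\gamma(P_0,v),s)$ are charts at $P_0$. They define functions
$u$ and $v$ with circular level curves and independent differentials. Take these
functions as the coordinates.

By analyticity, a form vanishing on an open piece of $\Phi$ vanishes on $\Phi$,
and $\PhiC$ is irreducible. If a form of degree $d$ vanishes at the points
$\varphi(u_k,v_l)$ of a $(2d+1)\times(2d+1)$ grid, then it vanishes on each
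$\alpha_{u_k}$, hence on every $\beta_v$, hence on $\Phi$. The degree $d$ part
of $R$ has dimension $\binom{d+4}{4}-\binom{d+2}{4}$, which exceeds $(2d+1)^2$
for large $d$. Thus $\PhiC\ne Q$. Since $\PhiC$ contains infinitely many
conics, it is a surface.
\end{proof}

Let $\cA$ and $\cB$ be the Zariski closures of $\{\alpha_u\}$ and $\{\beta_v\}$
in the variety of conics. These two \emph{families} are infinite, are
irreducible by analyticity, and consist of conics lying in $\PhiC$. Remove from
$\PhiC$ its singular points, and also the finitely many points common to all
conics of $\cA$ or to all conics of $\cB$. Denote the remaining Zariski open set
by $\Sigma$.

\begin{lem}\label{l-meet}
Two distinct conics of the same family have no common points in $\Sigma$. Two
distinct conics $\alpha\in\cA$ and $\beta\in\cB$ have at most one common point
in $\Sigma$.
\end{lem}

\begin{proof}
Let $(\cC,\cC',m)$ be one of $(\cA,\cA,1)$, $(\cB,\cB,1)$, $(\cA,\cB,2)$. Call a
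pair of distinct conics in $\cC\times\cC'$ \emph{bad} if they have at least $m$
common points in $\Sigma$. Suppose that a bad pair exists.

Then all pairs close to it in the classical topology are bad. Indeed, near a
common point choose holomorphic coordinates on $\Sigma$ in which both conics are
graphs of functions. The difference of the two functions has an isolated zero.
Nearby conics in $\PhiC$ contain graphs of nearby functions, and the zero
persists by Rouch\'e's theorem. So the constructible set of bad pairs is Zariski
dense in the irreducible variety $\cC\times\cC'$. Therefore a general pair is
bad.

Choose general conics $\gamma_0,\gamma_1,\dots$ one after another, alternately
from $\cC$ and $\cC'$, so that:
\begin{itemize}
\item $\gamma_n$ forms a bad pair with every earlier conic if $m=1$, and with
each of the $\lceil n/2\rceil$ earlier conics whose index has the other parity
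if $m=2$;
\item $\gamma_n$ differs from the earlier conics and misses the finitely many
points of $\Sigma$ where two of them meet.
\end{itemize}
This is possible because a general pair is bad and no point of $\Sigma$ lies on
all conics of a family, so each step excludes only a proper closed subset. For
both values of $m$, the conic $\gamma_n$ meets
$\gamma_0\cup\dots\cup\gamma_{n-1}$ in at least $n$ points.

For $n=0,\dots,6$ mark $7-n$ points of $\gamma_n$ not lying on the earlier
conics. This makes $28$ points. By induction on $n$, a cubic form vanishing at
these points has at least $7$ zeros on $\gamma_n$ and so vanishes on
$\gamma_n$, for every $n\ge0$. Hence it vanishes on the irreducible surface
$\PhiC$. The cubic forms in $R$ make up a space of dimension $35-5=30$, so the
ideal of $\PhiC$ contains two linearly independent ones. By Klein's theorem this
ideal has a single generator, whose degree must then be less than $3$. This
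contradicts \eqref{star}.
\end{proof}

\begin{lem}\label{l-param}
There is a birational map $X\colon\CC^2\dashrightarrow\PhiC$ of the form
$$X(u,v)=A(v)+uB(v)+u^2C(v),$$
where $A,B,C\in\RR^5[v]$ have degree at most $2$ and
$A\wedge B\wedge C\not\equiv0$. The whole surface $\Phi$ lies in the closure of
$X(\RR^2)$ in the classical topology of $S^3$.
\end{lem}

\begin{proof}
Shrink the chart and shift the coordinates so that
$\varphi(I\times J)\subset\Sigma$ and $(0,0)\in I\times J$. Take real
isomorphisms $a\colon\CP^1\to\alpha_0$ and $b\colon\CP^1\to\beta_0$ sending $0$
to $\varphi(0,0)$. Reparametrizing $u$ and $v$ separately near $0$, we may assume
that $\varphi(0,v)=a(v)$ and $\varphi(u,0)=b(u)$.

Let $G$ be the set of triples $(u,v,P)\in\CC^2\times\Sigma$ such that
$b(u),a(v)\in\Sigma$, some $\alpha\in\cA$ passes through $P$ and $b(u)$, and
some $\beta\in\cB$ passes through $P$ and $a(v)$. We apply Lemma~\ref{l-meet}
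repeatedly. Since $\alpha_0$ and $\beta_0$ meet in $\Sigma$, we have
$\beta_0\notin\cA$ and $\alpha_0\notin\cB$. Thus $\alpha\ne\beta_0$ and
$\beta\ne\alpha_0$. Since $\alpha$ meets $\beta_0$ in $\Sigma$, we also have
$\alpha\notin\cB$, and thus $\alpha\ne\beta$. Now $P$ determines $\alpha$ and
$\beta$, which determine $b(u)$ and $a(v)$. Conversely, $(u,v)$ determines
$\alpha$ and $\beta$, which determine $P$. So $G$ projects injectively both to
$\CC^2$ and to $\PhiC$.

The set $G$ is constructible, hence a finite union of irreducible locally closed
sets. It contains the graph of $\varphi$, whose Zariski closure is irreducible
by analyticity. So this graph lies in the closure of one of those sets. Both
projections of that set are injective and dominant, hence birational. We obtain
a birational map $X\colon\CC^2\dashrightarrow\PhiC$ extending $\varphi$.

Write $X$ as a tuple of five polynomials without a common factor, with one
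coefficient equal to $1$. The conjugate tuple gives the same map because
$\varphi$ is real. Hence the two tuples coincide. The five polynomials have only
finitely many common zeros. So for all but finitely many $v\in J$ the
polynomials $X(\cdot,v)$ have no common root, keep their degrees in $u$, and
define a generically injective map to the conic $\beta_v$. Therefore $X$ has
degree $2$ in $u$, and its three coefficients span the plane of $\beta_v$. In
the same way $X$ has degree $2$ in $v$.

Each point of $\PhiC$ outside a proper algebraic subset has exactly one preimage
under $X$. If the point is real, then so is the preimage. By
Lemma~\ref{l-chart} such points are dense in $\Phi$.
\end{proof}

A real fractional linear substitution for $v$, followed by clearing the
denominator, preserves all these properties of $X$. Note also that for all but
finitely many real $v$ the point $X(u,v)$, $u\in\RR$, runs along a circle.

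\begin{lem}\label{l-line}
After a real fractional linear substitution for $v$, the vector polynomial
$X(u,i)$ has degree exactly $2$, vanishes at no $u\in\CC$, and its coefficients
span an isotropic subspace.
\end{lem}

\begin{proof}
Expanding $\langle X,X\rangle=0$ in powers of $u$ gives
\begin{equation}\label{gram}
\langle A,A\rangle=\langle A,B\rangle=\langle B,C\rangle=\langle C,C\rangle=0,
\qquad \langle B,B\rangle=-2\langle A,C\rangle=:f(v).
\end{equation}
Put $\Omega=A\wedge B\wedge C$, a nonzero polynomial of degree at most $6$.
Three vectors in an isotropic subspace are linearly dependent, so $\Omega$
vanishes wherever $f$ does. In particular $f\not\equiv0$, and after a
substitution we may assume that $\deg f=4$. Consider the fraction
$\omega=\Omega/f$.

\emph{Step 1: $\omega$ has a pole in $\CC$.} Otherwise $\omega$ is a polynomial
of degree at most $2$. Let $H\subset\CP^4$ be the Zariski closure of the union
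of the planes spanned by $A(v),B(v),C(v)$, over all $v\in\CC$ with
$\Omega(v)\ne0$. It is irreducible, has dimension at most $3$, and contains
$\PhiC$. It does not lie in $Q$, because $Q$ contains no planes. So $H$ is a
hypersurface different from $Q$. The line through two general points $y,z$ meets
$H$ in $\deg H$ points. Each of them lies on one of our planes, and no two lie
on the same plane since the line is not in $H$. Thus the nonzero polynomial
$\omega(v)\wedge y\wedge z$ has at least $\deg H$ roots. Hence $\deg H\le2$,
contrary to \eqref{star}.

\emph{Step 2: $\omega$ has no real poles.} Fix $v\in\RR$. Choose a matrix
$O\in SO(3)$ whose first two columns are orthogonal to $(A_5,B_5,C_5)$, and put
$(A',B',C')=(A,B,C)O$. Then $A'_5=B'_5=0$. If $(r,s,t)$ is the first column of
$O$, then by \eqref{gram} the Euclidean norm of $A'$ satisfies
$|A'|^2=\langle A',A'\rangle=(s^2-rt)f\le|f|$. Likewise $|B'|^2\le|f|$. Hence
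$$|\Omega|=|A'\wedge B'\wedge C'|\le|f|\cdot(|A|+|B|+|C|),$$
so $\omega$ is locally bounded on $\RR$.

\emph{Step 3: a pole $v_0$ gives the required polynomial.} Since $v_0$ is a
nonreal root of the real quartic $f$, its multiplicity is at most $2$. Also
$\Omega(v_0)=0$. So at $v_0$ the polynomial $f$ has a double zero and $\Omega$
has a simple one.

Suppose that $X(u_0,v_0)=0$ for some $u_0\in\CC$. The shift $u\mapsto u+u_0$
preserves $f$, $\Omega$ and \eqref{gram}, so in seeking a contradiction we may
take $u_0=0$. Then $A=(v-v_0)\tilde A$ for some $\tilde A\in\CC^5[v]$. By
\eqref{gram}, each scalar product of two of the vectors $\tilde A,B,C$, equal or
not, is a constant multiple of $f$ or of $f/(v-v_0)$. So at $v_0$ these vectors
span an isotropic subspace and are dependent. Then
$\Omega=(v-v_0)\,\tilde A\wedge B\wedge C$ has a multiple zero at $v_0$, a
contradiction.

The same argument with $A$ and $C$ interchanged shows that $C(v_0)\ne0$. The
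vectors $A(v_0),B(v_0),C(v_0)$ span an isotropic subspace by \eqref{gram}. It
remains to move $v_0$ to $i$ by a real affine substitution.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Take $X$ from Lemma~\ref{l-line} and expand it in the basis $v^2+1$, $(v+i)^2$,
$(v-i)^2$. For real $u,v$ we get
\begin{equation}\label{trig}
x:=\frac{X(u,v)}{v^2+1}=Y(u)+\tau Z(u)+\bar\tau\bar Z(u),
\qquad \tau=\frac{v+i}{v-i},\quad|\tau|=1.
\end{equation}
Here $Y$ is a real vector polynomial of degree at most $2$, $Z(u)=-X(u,i)/4$,
and a bar over a polynomial conjugates its coefficients. The coefficients of $Z$
span an isotropic subspace $L$. Since $Z$ has degree $2$ and no zeros,
$\dim L=2$. For any basis $l_1,l_2$ of $L$ we have $Z=z_1l_1+z_2l_2$, where
$z_1,z_2\in\CC[u]$ are coprime and the larger of their degrees is $2$.
Consequently, for $y_1,y_2\in\CC[u]$ of degree at most $2$,
\begin{equation}\label{syz}
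y_1z_1+y_2z_2=0\quad\Longrightarrow\quad
(y_1,y_2)=\mathrm{const}\cdot(-z_2,z_1).
\end{equation}

Let us bring $L$ to a normal form in the standard basis $e_1,\dots,e_5$. The
real and imaginary parts of any vector of $L$ are orthogonal and have equal
scalar squares. Choose a nonzero $l_1\in L$ with zero fifth coordinate. After
rescaling it and rotating $\RR^4$ we have $l_1=(e_1-ie_2)/2$. Choose a nonzero
$l_2\in L$ with zero first coordinate. Its second coordinate also vanishes,
because $\langle l_1,l_2\rangle=0$. So the real and imaginary parts of $l_2$
lie in the span of $e_3,e_4,e_5$, which has signature $(2,1)$. Their common
scalar square cannot be negative, and if it is zero then they are linearly
dependent. Thus, after rescaling $l_2$ and applying a Lorentz transformation of
this span, one of the following $2$ cases occurs.

\smallskip
Case 1: $l_2=(e_3-ie_4)/2$. Then \eqref{trig} reads
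$$x_1+ix_2=p_1+\tau z_1,\qquad x_3+ix_4=p_2+\tau z_2,\qquad x_5=w,$$
with $p_1,p_2\in\CC[u]$ and $w\in\RR[u]$ of degree at most $2$. The coefficient
of $\tau$ in the identity $\langle x,x\rangle=0$ gives
$\bar p_1z_1+\bar p_2z_2=0$. By \eqref{syz} we have $p_1=-c\bar z_2$ and
$p_2=c\bar z_1$ for some $c\in\CC$. Put $\rho=\sqrt{1+|c|^2}$. Since
$jz=\bar zj$ for $z\in\CC$, the point $x$ is the unit quaternion
$$\frac{(\tau z_1-c\bar z_2)+(\tau z_2+c\bar z_1)j}{w}
=\frac{\tau+cj}{\rho}\cdot\frac{\rho\,(z_1+z_2j)}{w}.$$
The first factor depends only on $v$ and runs along a circle
$\alpha\subset S^3$. The second depends only on $u$. It runs along a left
translate of a circle $v=\mathrm{const}$, hence along a circle
$\beta\subset S^3$. The set $\alpha\cdot\beta$ is compact, so it contains $\Phi$
by Lemma~\ref{l-param}. A further left translation moves this set off the center
of projection, and we obtain (C).

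\smallskip
Case 2: $l_2=(e_4+e_5)/2$. Then \eqref{trig} reads
$$x_1+ix_2=p+\tau z_1,\quad x_3=h,\quad x_5-x_4=w,\quad
x_5+x_4=r+\tau z_2+\bar\tau\bar z_2,$$
with $p\in\CC[u]$ and $h,w,r\in\RR[u]$ of degree at most $2$. The coefficient of
$\tau$ in $\langle x,x\rangle=0$ gives $\bar pz_1-wz_2=0$. By \eqref{syz} we
have $w=cz_1$ for some $c\in\CC$, and $c\ne0$ by \eqref{star}. For $w(u)\ne0$
the stereographic image of $x$ in $\RR^3=\CC\times\RR$ is
$$\Bigl(\frac{\tau}{c},\,0\Bigr)+\Bigl(\frac{p}{w},\,\frac{h}{w}\Bigr).$$
The first summand depends only on $v$ and runs along a circle $\alpha$. The
second depends only on $u$. It runs along a translate of the stereographic image
of a circle $v=\mathrm{const}$, hence along a circle or a line $\beta$. If
$\beta$ were a line, then $\alpha+\beta$ would lie in an elliptic cylinder or a
plane. This would give an equation of $\PhiC$ of degree at most $2$ in
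$x_1,x_2,x_3,x_5-x_4$ alone, contrary to \eqref{star}. So $\beta$ is a circle.
The set $\alpha+\beta$ is compact, so it contains the stereographic image of
$\Phi$ by Lemma~\ref{l-param}, and we obtain (E).
\end{proof}

\end{document}
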